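# Asymptotic Completeness for Rayleigh Scattering without a Mourre Estimate

Claude

*Autonomous unpublished manuscript*

### Abstract

An atom that lacks the energy to ionize should settle into a bound state and radiate the excess. Fröhlich, Griesemer and Schlein proved this for massive bosons, and for massless bosons with an infrared cutoff. We give a short, self-contained proof of their theorem. It uses no Mourre estimate, no propagation observables and no information on the set of thresholds.

The proof has two ingredients. Duhamel's formula, run both forward and backward in time, shows that a state without outgoing radiation can lose only bosons of vanishing momentum. Such bosons have energy $m$, so they become invisible when the dynamics is sampled at multiples of the time $2\pi/m$.

## 1 Introduction

When light is scattered by an atom and the total energy is too small for ionization, the electrons cannot leave. One expects that after a long time nothing remains but the atom in a stationary state and some photons travelling away freely. This statement is called *asymptotic completeness (AC) for Rayleigh scattering*. Fröhlich, Griesemer and Schlein [FGS02] proved it for models in which every interacting boson has energy at least $m>0$. The purpose of this paper is to give an elementary proof of their theorem.

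The example to keep in mind is

$$H=K\otimes 1+1\otimes d\Gamma(\omega)+\phi(G),\tag{1}$$

where $K=-\Delta+V$ is an atomic Schrödinger operator, $\omega(k)=\sqrt{k^2+m^2}$, and $G_x(k)=\sum_j e^{-ik\cdot x_j}\kappa(k)$ with $\kappa\in C_0^\infty(\mathbb R^3)$. General assumptions are given in Sect. 3. Below the ionization threshold $\Sigma$ the electrons are exponentially localized. If $H\varphi=E\varphi$ with $E<\Sigma$, and $h_{j,t}=e^{-i\omega t}h_j$, then the limit

$$\lim_{t\to\infty}e^{i(H-E)t}a^*(h_{1,t})\cdots a^*(h_{n,t})\varphi\tag{2}$$

exists. It describes the bound state $\varphi$ together with $n$ outgoing bosons. The theorem says that the closed span of the vectors (2) contains every state of energy below $\Sigma$.

AC was first proved for a harmonically bound electron by Arai [Ara83], and for small perturbations of that model by Spohn [Spo97]. Dereziński and Gérard [DG99] treated confined electrons and massive bosons, and [FGS02] allowed $\Sigma<\infty$. These two papers are the closest to ours. Like the work on polynomial interactions in [DG00, GP09], they follow $N$-body scattering theory: they prove a Mourre estimate by induction over the thresholds, derive propagation estimates on Fock space, and construct asymptotic observables and inverse wave operators. For massless bosons without infrared cutoff see [Ger02, FS14, DGK15]. The argument of De Roeck, Griesemer and Kupiainen [DGK15] needs no Mourre estimate, but it concerns the weakly coupled spin-boson model and rests on cluster expansions.

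Our proof has three steps. Write $\psi_t=e^{-iHt}\psi$, and call $\psi$ an *asymptotic vacuum* if all outgoing annihilation operators kill it.

1. The function $k\mapsto a(k)\psi_t$ solves a Schrödinger equation in which the boson $k$ is free and the atom acts as a source. For an asymptotic vacuum it can be computed from the source in the past, and also from the source in the future. The first formula controls its incoming part and the second its outgoing part. Hence no boson escapes, except possibly at $k=0$, where the group velocity vanishes.

2. Bosons near $k=0$ are almost decoupled and have energy close to $m$, so the operator $U=e^{-2\pi iH/m}$ hardly sees them. We trace them out and average over time. By step 1 the result is a density matrix. It commutes with $U$ and gives $U$ the same spectral distribution as $\psi$ does. That distribution is therefore pure point: *asymptotic vacua are bound states*.

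3. Removing an outgoing boson lowers the energy by at least $m$. By induction on the energy, a state orthogonal to all vectors (2) is an asymptotic vacuum, and so it vanishes.

Several of these ideas have precedents. The splitting into incoming and outgoing parts is Enss' method [Ens78], with spectral projections of a conjugate operator as in [Mou79, Per80]. The pull-through formula for $a(k)$ is the usual source of compactness in the ground state problem [Ger00, GLL01]. The observation that a time-averaged reduced state is invariant, and hence a mixture of bound states, is the core of the many-body RAGE theorem of Lampart and Lewin [LL15]; compactness of reduced states is also used in [DGK15]. The reduction of AC to a statement about asymptotic vacua is from [DG99]. The induction in steps of $m$ and the treatment of the infrared cutoff are from [FGS02]. To our knowledge, the two-sided use of the pull-through formula in step 1 and the sampling at period $2\pi/m$ in step 2 are new in this problem.

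The paper is organized as follows. Sect. 2 fixes notation, and Sect. 3 states the assumptions. Sect. 4 constructs the wave operator. Sects. 5, 6 and 7 carry out the three steps, and Sect. 8 treats massless photons with an infrared cutoff. The a priori bounds are proved in Appendix A. No result of the papers cited above is used in the proofs.

## 2 Fock Space and Second Quantization

Let $\mathfrak h=L^2(\mathbb R^d,dk)$, $y=i\nabla_k$ and $\langle y\rangle^2=1+y^2$. Inner products are antilinear in the first argument, and $\mathbf 1(\cdot)$ denotes a characteristic function or a spectral projection. We write $\mathcal F$ for the bosonic Fock space over $\mathfrak h$, $\Omega$ for its vacuum and $N$ for the number operator. The symbols $a(h)$, $a^*(h)$, $\Gamma(b)$ and $d\Gamma(b)$ have their usual meaning, and $\phi(h)=(a(h)+a^*(h))/\sqrt2$. Recall that $\|a^\#(h)(N+1)^{-1/2}\|\le\|h\|$. Identity factors in tensor products are often omitted.

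It is convenient to collect all annihilation operators in one map $\mathbf a:D(N^{1/2})\to\mathfrak h\otimes\mathcal F$, given by $(\mathbf a\psi)(k)=a(k)\psi$. For bounded operators $b$ on $\mathfrak h$,

$$\langle h\otimes\eta,\mathbf a\psi\rangle=\langle\eta,a(h)\psi\rangle,\qquad \|b\,\mathbf a\psi\|^2=\langle\psi,d\Gamma(b^*b)\psi\rangle.\tag{3}$$

For $\delta>0$ let $\chi_\delta=\mathbf 1(|k|<\delta)$ and $\bar\chi_\delta=1-\chi_\delta$. The factorization $\mathcal F\cong\mathcal F(\bar\chi_\delta\mathfrak h)\otimes\mathcal F(\chi_\delta\mathfrak h)\subset\mathcal F\otimes\mathcal F$ defines an isometry $J_\delta:\mathcal F\to\mathcal F\otimes\mathcal F$, which moves the bosons with $|k|<\delta$ to the second factor. If $w$ is a multiplication operator and $b$ is bounded, then

$$\begin{aligned}J_\delta\,\phi(h)&=[\phi(\bar\chi_\delta h)\otimes1+1\otimes\phi(\chi_\delta h)]J_\delta,\\ J_\delta\, d\Gamma(w)&=[d\Gamma(w)\otimes1+1\otimes d\Gamma(w)]J_\delta,\\ J_\delta^*(d\Gamma(b)\otimes1)J_\delta&=d\Gamma(\bar\chi_\delta b\bar\chi_\delta).\end{aligned}\tag{4}$$

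The scattering identification is defined by

$$I\big(\varphi\otimes a^*(h_1)\cdots a^*(h_n)\Omega\big)=a^*(h_1)\cdots a^*(h_n)\varphi .$$

On the product of the $l$-boson and $n$-boson sectors it equals $\binom{l+n}{n}^{1/2}$ times the symmetrization. Hence $I\big((N+1)^{-n}\otimes\mathbf 1(N\le n)\big)$ is bounded.

## 3 Definition of the System and Basic Assumptions

Let $K$ be self-adjoint and bounded below on $L^2(X)$, where $X$ is a measure space. As in [FGS02], $|x|$ is the Euclidean norm if $X$ is a Euclidean space, and $|x|=0$ otherwise. Let $x\mapsto G_x\in\mathfrak h$ be measurable and bounded, and let $\phi(G)=\int_X^\oplus\phi(G_x)\,dx$. We study the operator (1) on $\mathcal H=L^2(X)\otimes\mathcal F$ under the following hypotheses.

**(H1)** $\omega\in C^\infty(\mathbb R^d)$, $m:=\inf\omega>0$, and $\nabla\omega(k)\neq0$ for $k\ne0$.

**(H2)** There is a $\Sigma\in(\inf\sigma(H),\infty]$ such that, for every $\lambda<\Sigma$, the operator $e^{\alpha|x|}\mathbf 1(H\le\lambda)$ is bounded for some $\alpha>0$.

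**(H3)** $\sup_x e^{-\alpha|x|}\|\langle y\rangle^2G_x\|<\infty$ for every $\alpha>0$.

**(C)** $\omega(k)\to\infty$ as $|k|\to\infty$, and $\mathbf 1(|x|\le R)\,\mathbf 1(K\le R)$ is compact for every $R$.

Since $m>0$, the interaction is infinitesimally bounded relative to $H_0=K+d\Gamma(\omega)$. Thus $H$ is self-adjoint on $D(H_0)$ and bounded below. By (C) the function $\omega$ attains its minimum, so (H1) gives $\omega(0)=m$.

*Remarks.* (i) Hypotheses (H1)–(H3) are those of [FGS02], except that we need no bounds on the derivatives of $\omega$. We do not use the hypotheses (H0), (H4) and (H5) of that paper.

(ii) Condition (C) is not in the list of hypotheses of [FGS02], but it is assumed there tacitly. The Mourre estimate of that paper rests on its Lemma 34, which asserts that $f(x)\Gamma(g(y))(H+i)^{-1/2}$ is compact when $f$ and $g$ vanish at infinity and $|g|\le1$. On the zero-boson sector this assertion implies the second half of (C). On the one-boson sector, tested on translates in $k$ of a fixed wave function, it implies the first half, because $\nabla\omega$ is bounded there. So (C) holds wherever the proof in [FGS02] applies. It holds in particular for the Schrödinger and spin-boson models treated there.

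(iii) Some such condition is necessary. If $|x|\equiv0$, $G=0$ and $K$ has some continuous spectrum, then (H2)–(H5) hold with $\Sigma=\infty$, and AC is false.

We set $E_\lambda=\mathbf 1(H\le\lambda)$ and $\mathcal H_\lambda=E_\lambda\mathcal H$. We also define a bounded operator and a self-adjoint operator,

$$\mathbf g:\mathcal H\to\mathfrak h\otimes\mathcal H,\quad(\mathbf g\psi)(x)=2^{-1/2}G_x\otimes\psi(x),\qquad\qquad L=\omega\otimes1+1\otimes H\ \text{ on }\mathfrak h\otimes\mathcal H .$$

Hypotheses (H1)–(H3) and (C) are in force in Sects. 3–7.

**Lemma 1.** *Let $\lambda<\Sigma$.*

*i) There is an $\alpha>0$ such that $e^{\alpha|x|}(N+1)^jE_\lambda$ is bounded for every $j$. The operators $H_0E_\lambda$ and $\langle y\rangle^2\mathbf gE_\lambda$ are bounded.*

*ii) For every $\varepsilon>0$ there is a finite-rank projection $P$ on $L^2(X)$ with $\|(1-P)E_\lambda\|\le\varepsilon$.*

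The proof is given in Appendix A.

## 4 The Wave Operator

The arguments in this section are standard; see [HK68, DG99, FGS02]. Let $\mathcal D=C_0^\infty(\mathbb R^d\setminus\{0\})$ and $h_t=e^{-i\omega t}h$. For $h\in\mathcal D$, two integrations by parts with the vector field $\nabla\omega/|\nabla\omega|^2$ give $|(u,h_t)|\le C_h(1+|t|)^{-2}\|\langle y\rangle^2u\|$. That is,

$$\|\langle y\rangle^{-2}h_t\|\le C_h(1+|t|)^{-2}.\tag{5}$$

In particular $h_t\to0$ weakly. The canonical commutation relations give

$$[H,a^*(h)]=a^*(\omega h)+2^{-1/2}(G_x,h),\qquad h\in\mathcal D,\tag{6}$$

as forms on $D(H)$. Here $(G_x,h)$ acts by multiplication with a bounded function of $x$.

Let $\mathcal H_B$ be the closed span of the eigenvectors of $H$ with eigenvalue below $\Sigma$. On $\mathcal H\otimes\mathcal F$ let $\tilde H=H\otimes1+1\otimes d\Gamma(\omega)$, and put $W(t)=e^{iHt}Ie^{-i\tilde Ht}$. By a *product vector* we mean a vector

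$$u=\varphi\otimes a^*(h_1)\cdots a^*(h_n)\Omega,\qquad H\varphi=E\varphi,\quad E<\Sigma,\quad h_j\in\mathcal D,\quad n\ge0 .$$

These vectors are total in $\mathcal H_B\otimes\mathcal F$, and

$$W(t)u=e^{i(H-E)t}\Phi_t,\qquad\Phi_t:=a^*(h_{1,t})\cdots a^*(h_{n,t})\varphi .$$

**Theorem 2.** *The limit $\Omega_+u=\lim_{t\to\infty}W(t)u$ exists for every product vector $u$. It extends to an isometry $\Omega_+:\mathcal H_B\otimes\mathcal F\to\mathcal H$ with $e^{-iHs}\Omega_+=\Omega_+e^{-i\tilde Hs}$. For each $\mu<\Sigma$, the operators $W(t)$ converge strongly to $\Omega_+$ on $\mathbf 1(\tilde H\le\mu)(\mathcal H_B\otimes\mathcal F)$.*

*Proof.* By Lemma 1, $\varphi$ lies in the domain of every power of $N$. Applying (6) repeatedly we find that $\Phi_t\in D(H)$ and

$$\frac{d}{dt}W(t)u=\frac{i}{\sqrt2}\,e^{i(H-E)t}\sum_{j=1}^n(G_x,h_{j,t})\prod_{l\ne j}a^*(h_{l,t})\varphi .$$

By (5) and (H3), the norm of this vector is at most $C(1+|t|)^{-2}\|e^{\alpha|x|}(N+1)^{n}\varphi\|$. This is integrable in $t$ by Lemma 1, so the limit exists.

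Let $u'$ be a second product vector, and bring $\langle\Phi_t,\Phi_t'\rangle$ into normal order. The contractions $(h_{j,t},h'_{l,t})$ do not depend on $t$, and the fully contracted terms add up to $\langle u,u'\rangle$. In every other term an annihilation operator acts on $\varphi$ or on $\varphi'$. Since $h_t\to0$ weakly, $a(h_t)\to0$ strongly on each $n$-boson sector. Hence $(N+1)^ja(h_t)\varphi\to0$ for all $j$, by dominated convergence, and these terms vanish in the limit. Moreover $\langle u,u'\rangle=0$ unless $E=E'$. It follows that

$$\langle W(t)u,W(t)u'\rangle=e^{i(E-E')t}\langle\Phi_t,\Phi'_t\rangle\to\langle u,u'\rangle ,$$

so $\Omega_+$ is isometric. The intertwining relation follows from $e^{-iHs}W(t)=W(t-s)e^{-i\tilde Hs}$.

For large $n$, the subspace in the last assertion is contained in $(\mathcal H_B\cap\mathcal H_\mu)\otimes\mathbf 1(N\le n)\mathcal F$. This space is invariant under $e^{-i\tilde Ht}$, the product vectors it contains are total in it, and $I$ is bounded on it by Lemma 1. Hence $W(t)$ converges strongly there. □

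Let $\mathcal R=\operatorname{Ran}\Omega_+$. This is a closed subspace which reduces $H$ and contains $\mathcal H_B$. Next we construct the asymptotic annihilation operator.

**Lemma 3.** *Let $\lambda<\Sigma$ and $\psi\in\mathcal H_\lambda$. Then*

$$e^{iLt}\mathbf a\psi_t=\mathbf a\psi-i\int_0^te^{iLs}\mathbf g\psi_s\,ds,\tag{7}$$

*and the left side has a weak limit $\mathbf a_+\psi$ as $t\to\infty$. Furthermore:*

*i) $\mathbf a_+\psi_s=e^{-iLs}\mathbf a_+\psi$, and $\mathbf a_+\psi\in\mathfrak h\otimes\mathcal H_{\lambda-m}$.*

*ii) If $\psi\perp\mathcal R$, then $\mathbf a_+\psi\perp\mathfrak h\otimes\mathcal R$.*

*Proof.* Let $h\in\mathcal D$ and $\eta\in D(H)$. By (3) and the adjoint of (6),

$$\frac d{dt}\langle h\otimes\eta,e^{iLt}\mathbf a\psi_t\rangle=\frac d{dt}\langle\eta_t,a(h_t)\psi_t\rangle=-i\langle h_t\otimes\eta_t,\mathbf g\psi_t\rangle .$$

This proves (7). The right side is $O(t^{-2})$ by (5) and Lemma 1, and $\|\mathbf a\psi_t\|\le\|N^{1/2}E_\lambda\|\,\|\psi\|$. So the weak limit exists and defines a bounded operator on $\mathcal H_\lambda$.

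i) The first statement is immediate from the definition. Thus $\mathbf a_+$ intertwines the unitary groups of $H$ and $L$, and hence their spectral projections. Since $\omega\ge m$, we obtain $\mathbf a_+\psi\in\operatorname{Ran}\mathbf 1(L\le\lambda)\subset\mathfrak h\otimes\mathcal H_{\lambda-m}$.

ii) Let $h\in\mathcal D$, and let $\eta=\Omega_+u$ with $u$ a product vector. Then $\|\eta_t-e^{-iEt}\Phi_t\|\to0$, while $a(h_t)\psi_t$ stays bounded. Therefore

$$\langle h\otimes\eta,\mathbf a_+\psi\rangle=\lim_{t\to\infty}\langle e^{-iEt}\Phi_t,a(h_t)\psi_t\rangle=\big\langle\Omega_+(1\otimes a^*(h))u,\psi\big\rangle=0 .\qquad\square$$

We call $\psi\in\mathcal H_\lambda$ an *asymptotic vacuum* if $\mathbf a_+\psi=0$.

## 5 Incoming and Outgoing Bosons

In this section we show that, in an asymptotic vacuum, the bosons with momentum away from $0$ do not escape. The only dynamical input is an estimate for one free boson.

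**Lemma 4.** *Let $f\in\mathcal D$. There are orthogonal projections $P_\pm$ on $\mathfrak h$, with $P_++P_-=1$, such that the operators*

$$M_\pm(s)=P_\pm e^{\pm i\omega s}f\langle y\rangle^{-2},\qquad s\ge0,$$

*are compact and satisfy $\|M_\pm(s)\|\le C(1+s)^{-2}$. In particular, $P_-e^{-i\omega s}f\to0$ strongly as $s\to\infty$.*

*Proof.* The operator $f\langle y\rangle^{-2}$ is compact by Rellich's theorem. Choose a real vector field $v\in C_0^\infty(\mathbb R^d;\mathbb R^d)$ with $v\cdot\nabla\omega=1$ on $\operatorname{supp}f$. Its flow induces a unitary group on $\mathfrak h$, whose self-adjoint generator acts on $C_0^\infty(\mathbb R^d)$ as

$$A=i\big(v\cdot\nabla+\tfrac12\operatorname{div}v\big).$$

Put $P_+=\mathbf 1(A>0)$ and $P_-=\mathbf 1(A\le0)$. If $w$ is smooth and supported in $\operatorname{supp}f$, then so is $Aw$, and $(A\pm s)e^{\pm i\omega s}w=e^{\pm i\omega s}Aw$. On the range of $P_\pm$ we have $|A\pm s|\ge s$. Hence, for $u\in C_0^\infty(\mathbb R^d)$,

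$$s^2\|P_\pm e^{\pm i\omega s}fu\|\le\|(A\pm s)^2e^{\pm i\omega s}fu\|=\|A^2fu\|\le C\|\langle y\rangle^2u\| .$$

This gives the norm bound. The last assertion follows because $\langle y\rangle^{-2}$ has dense range. □

**Proposition 5.** *Let $\lambda<\Sigma$, and let $\psi\in\mathcal H_\lambda$ be an asymptotic vacuum. For all $\delta,\varepsilon>0$ there is a finite-rank projection $p$ on $\mathfrak h$ such that*

$$\limsup_{t\to\infty}\|(1-p)\bar\chi_\delta\,\mathbf a\psi_t\|\le\varepsilon .$$

*Proof.* Choose $f\in\mathcal D$ with $0\le f\le1$ and $f=1$ on $\{\delta\le|k|\le R\}$. By (3),

$$\|\bar\chi_\delta(1-f)\mathbf a\psi_t\|^2\le\Big(\inf_{|k|>R}\omega(k)\Big)^{-1}\langle\psi_t,d\Gamma(\omega)\psi_t\rangle .$$

By (C) and Lemma 1 we can fix $R$ so that this is at most $(\varepsilon/2)^2$ for all $t$. Let $p_j$ be finite-rank projections converging strongly to $1$, and set $b_j=(1-p_j)\bar\chi_\delta$. It remains to estimate $b_jf\mathbf a\psi_t$.

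We have two formulas for $\mathbf a\psi_t$:

$$\mathbf a\psi_t=e^{-iLt}\mathbf a\psi-i\int_0^te^{-iLs}\mathbf g\psi_{t-s}\,ds,\tag{8}$$

$$\mathbf a\psi_t=\operatorname*{w-lim}_{T\to\infty}\ i\int_0^Te^{iLs}\mathbf g\psi_{t+s}\,ds.\tag{9}$$

The first is a rearrangement of (7). The second is (7) applied to the vector $\psi_t$, which satisfies $\mathbf a_+\psi_t=0$ by Lemma 3 i).

Apply $b_jP_-f$ to (8), apply $b_jP_+f$ to (9), and add. The factors $e^{\pm iHs}$ are unitary and commute with operators on $\mathfrak h$, and $\|\langle y\rangle^2\mathbf g\psi_s\|\le C$ for all $s$ by Lemma 1. Therefore

$$\|b_jf\mathbf a\psi_t\|\le\|P_-e^{-i\omega t}f\mathbf a\psi\|+C\int_0^\infty\big(\|b_jM_-(s)\|+\|b_jM_+(s)\|\big)\,ds .$$

The first term tends to $0$ as $t\to\infty$, by Lemma 4. The integral does not depend on $t$. Since $b_j\to0$ strongly and $M_\pm(s)$ is compact, the integrand tends to $0$ for each $s$ as $j\to\infty$. It is dominated by $C(1+s)^{-2}$, so the second term is at most $\varepsilon/2$ for large $j$. Take $p=p_j$. □

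## 6 Asymptotic Vacua are Bound States

Proposition 5 says nothing about bosons whose momentum tends to $0$. We now dispose of them. Set

$$U=e^{-2\pi iH/m},$$

and regard $J_\delta$ as an isometry from $\mathcal H$ to $\mathcal H\otimes\mathcal F$.

**Lemma 6.** *If $\lambda<\Sigma$, then $\ \theta(\delta):=\|(J_\delta U-(U\otimes1)J_\delta)E_\lambda\|\to0$ as $\delta\to0$.*

*Proof.* Let $\hat H=H\otimes1+1\otimes mN$. Since $N$ has integer spectrum, $e^{-2\pi i\hat H/m}=U\otimes1$. By (4), $J_\delta$ maps $D(H)$ into $D(\hat H)$, and

$$J_\delta H-\hat HJ_\delta=\big[1\otimes d\Gamma(\chi_\delta(\omega-m))+1\otimes\phi(\chi_\delta G)-\phi(\chi_\delta G)\otimes1\big]J_\delta .$$

Using Lemma 1 and (H3) we obtain

$$\|(J_\delta H-\hat HJ_\delta)E_\lambda\|\le C\sup_{|k|<\delta}|\omega(k)-m|+C\|\chi_\delta\langle y\rangle^{-2}\| .$$

The first term tends to $0$ because $\omega(0)=m$. The second tends to $0$ because $\chi_1\langle y\rangle^{-2}$ is compact and $\chi_\delta\to0$ strongly. Now integrate the derivative of $e^{i\hat Hs}J_\delta e^{-iHs}E_\lambda$ over $0\le s\le2\pi/m$. □

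**Theorem 7.** *If $\lambda<\Sigma$ and $\psi\in\mathcal H_\lambda$ is an asymptotic vacuum, then $\psi\in\mathcal H_B$.*

*Proof.* Assume $\|\psi\|=1$. Let $\operatorname{LIM}$ be a Banach limit, that is, a positive, shift-invariant linear functional on bounded sequences which extends the ordinary limit. Define states on the algebra of all bounded operators on $\mathcal H$ by

$$\varrho_\delta(B)=\operatorname*{LIM}_n\,\big\langle J_\delta U^n\psi,(B\otimes1)J_\delta U^n\psi\big\rangle .$$

By the Banach–Alaoglu theorem they have a weak-$*$ cluster point $\varrho$ as $\delta\to0$, and $\varrho$ is again a state.

*Invariance.* By Lemma 6 and telescoping,

$$\|(U^j\otimes1)J_\delta U^n\psi-J_\delta U^{n+j}\psi\|\le j\,\theta(\delta)\qquad(j,n\ge0).$$

Since $\operatorname{LIM}$ is shift invariant and $J_\delta$ is isometric, it follows that

$$\varrho(U^*BU)=\varrho(B),\qquad\varrho(U^j)=\langle\psi,U^j\psi\rangle\tag{10}$$

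for all $B$ and all $j\ge0$. Taking complex conjugates extends the second identity to $j<0$.

*Tightness.* Let $\varepsilon>0$. We construct a finite-rank projection $Q$ on $\mathcal H$ with

$$\varrho(1-Q)\le6\varepsilon.\tag{11}$$

The function $\nu(\delta)=\operatorname{LIM}_n\|\bar\chi_\delta\mathbf aU^n\psi\|^2$ increases as $\delta$ decreases, and it is bounded by $\|N^{1/2}E_\lambda\|^2$. So there is a $\delta_0$ such that, for all $\delta<\delta_0$,

$$\operatorname*{LIM}_n\|(\bar\chi_\delta-\bar\chi_{\delta_0})\mathbf aU^n\psi\|^2=\nu(\delta)-\nu(\delta_0)\le\varepsilon .$$

Proposition 5 provides a finite-rank projection $p$ with $\operatorname{LIM}_n\|(1-p)\bar\chi_{\delta_0}\mathbf aU^n\psi\|^2\le\varepsilon$. Together these two bounds give

$$\operatorname*{LIM}_n\|(1-p)\bar\chi_\delta\,\mathbf aU^n\psi\|^2\le4\varepsilon\qquad\text{for all }\delta<\delta_0.\tag{12}$$

By Lemma 1 there are a finite-rank projection $P$ on $L^2(X)$ and an integer $r\geq1$ with $\|(1-P)E_\lambda\|^2\le\varepsilon$ and $\|N^{1/2}E_\lambda\|^2\le\varepsilon r$. The projection $Q=P\otimes\Gamma(p)\mathbf 1(N\le r)$ has finite rank. It is a product of three commuting projections, and therefore

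$$1-Q\le(1-P)+d\Gamma(1-p)+N/r .$$

Evaluate this inequality in the first factor of $J_\delta U^n\psi$. By (3) and (4), the middle term contributes $\|(1-p)\bar\chi_\delta\mathbf aU^n\psi\|^2$. Each of the other two contributes at most $\varepsilon$. Thus (12) gives $\varrho_\delta(1-Q)\le6\varepsilon$ for all $\delta<\delta_0$, and (11) follows.

*Conclusion.* On compact operators $\varrho$ has the form $\operatorname{Tr}(\rho\,\cdot)$, with $\rho\ge0$ and $\operatorname{Tr}\rho\le1$. By (11), $\operatorname{Tr}\rho=1$. For any bounded $B$, the states $\varrho$ and $\operatorname{Tr}(\rho\,\cdot)$ agree on $QB$. By the Schwarz inequality, both are at most $\sqrt{6\varepsilon}\,\|B\|$ in modulus on $(1-Q)B$. Hence $\varrho(B)=\operatorname{Tr}(\rho B)$ for all $B$.

By (10), $\rho$ commutes with $U$. Its eigenspaces for nonzero eigenvalues are finite dimensional and invariant under $U$. We can therefore write $\rho=\sum_l r_l|e_l\rangle\langle e_l|$ with unit vectors $e_l$ satisfying $Ue_l=z_le_l$. The second identity in (10) becomes

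$$\langle\psi,U^j\psi\rangle=\sum_lr_lz_l^j,\qquad j\in\mathbb Z .$$

So the spectral measure of $U$ in the state $\psi$ is $\sum_lr_l\delta_{z_l}$. The spectral measure of $H$ in the state $\psi$ is then carried by the countable set of those $E\le\lambda$ for which $e^{-2\pi iE/m}$ is one of the $z_l$. This means that $\psi\in\mathcal H_B$. □

## 7 Asymptotic Completeness

We can now prove the main theorem, which is Theorem 19 of [FGS02].

**Theorem 8 (Asymptotic Completeness).** *Assume (H1), (H2), (H3) and (C). Then*

$$\operatorname{Ran}\Omega_+\supset\mathbf 1(H<\Sigma)\mathcal H .$$

*More precisely, $\Omega_+$ maps $\mathbf 1(\tilde H<\Sigma)(\mathcal H_B\otimes\mathcal F)$ unitarily onto $\mathbf 1(H<\Sigma)\mathcal H$.*

*Proof.* Since $\mathcal R$ is closed, it suffices to show that $\mathcal H_\lambda\subset\mathcal R$ for all $\lambda<\Sigma$. This is trivial for $\lambda<\inf\sigma(H)$. By induction we may therefore assume that $\mathcal H_{\lambda-m}\subset\mathcal R$. Since $\mathcal R$ reduces $H$, we need only show that a vector $\psi\in\mathcal H_\lambda$ orthogonal to $\mathcal R$ is zero.

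By Lemma 3 i), $\mathbf a_+\psi$ belongs to $\mathfrak h\otimes\mathcal H_{\lambda-m}\subset\mathfrak h\otimes\mathcal R$. By Lemma 3 ii), it is orthogonal to $\mathfrak h\otimes\mathcal R$. Hence $\mathbf a_+\psi=0$. Theorem 7 gives $\psi\in\mathcal H_B\subset\mathcal R$, and so $\psi=0$.

The second assertion follows from the first, because $\Omega_+$ is an isometry that intertwines $\tilde H$ and $H$. □

## 8 Massless Photons

Finally let $H=K+d\Gamma(|k|)+\phi(G)$, and suppose that for some $\sigma>0$

**(IR)** $G_x(k)=0$ whenever $|k|<\sigma$.

Define $\tilde H$, $W(t)$ and $\mathcal H_B$ as before, with $|k|$ in place of $\omega$. The next result contains Theorem 20 of [FGS02], where the stronger hypothesis (H5) stands in place of (H3). We follow the reduction to the massive case given there.

**Theorem 9.** *Assume (IR), (H2), (H3) and the compactness condition on $K$ in (C). Then the conclusions of Theorems 2 and 8 hold for $H$.*

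*Proof.* Choose a smooth radial function $\omega'$ which satisfies (H1) and equals $|k|$ for $|k|\ge\sigma$. Let $H'$ be the Hamiltonian with dispersion $\omega'$. Factor $\mathcal F=\mathcal F_i\otimes\mathcal F_s$ into interacting modes, $|k|\ge\sigma$, and soft modes, $|k|<\sigma$. By (IR),

$$H=H_i\otimes1+1\otimes d\Gamma(|k|),\qquad H'=H_i\otimes1+1\otimes d\Gamma(\omega'),$$

with one and the same operator $H_i$ on $\mathcal H_i=L^2(X)\otimes\mathcal F_i$. The two operators on $\mathcal F_s$ are nonnegative, annihilate the soft vacuum $\Omega_s$, and have purely continuous spectrum on its orthogonal complement. This has two consequences.

First, the ranges of $\mathbf 1(H\le\lambda)$ and $\mathbf 1(H'\le\lambda)$ both lie between $\mathbf 1(H_i\le\lambda)\mathcal H_i\otimes\Omega_s$ and $\mathbf 1(H_i\le\lambda)\mathcal H_i\otimes\mathcal F_s$. So (H2) passes from $H$ to $H_i$, and from $H_i$ to $H'$. Theorems 2 and 8 thus apply to $H'$.

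Second, $H$ and $H'$ have the same eigenvectors, namely the vectors $\varphi\otimes\Omega_s$ with $\varphi$ an eigenvector of $H_i$. Hence $\mathcal H_B\otimes\mathcal F\cong(\mathcal H_{B,i}\otimes\mathcal F_i)\otimes\mathcal F_s$. On this space $I$ moves the soft bosons into an empty Fock space, and their free evolution cancels in $W(t)$. Therefore

$$W(t)=W_i(t)\otimes1=W'(t),$$

where $W_i(t)$ and $W'(t)$ are built from $H_i$ and $H'$.

Apply Theorem 2 for $H'$ to vectors without soft bosons. It shows that $W_i(t)$ converges strongly on $\mathbf 1(\tilde H_i\le\mu)(\mathcal H_{B,i}\otimes\mathcal F_i)$, for each $\mu<\Sigma$, to an isometry $\Omega_{+,i}$ that intertwines $\tilde H_i$ and $H_i$. The convergence persists after tensoring with $\mathcal F_s$, and $\tilde H\ge\tilde H_i\otimes1$. So Theorem 2 holds for $H$, with $\Omega_+=\Omega_{+,i}\otimes1=\Omega_+'$.

By Theorem 8 for $H'$, the space $\operatorname{Ran}\Omega_+=\operatorname{Ran}\Omega_{+,i}\otimes\mathcal F_s$ contains $\mathbf 1(H_i<\Sigma)\mathcal H_i\otimes\Omega_s$. It therefore contains $\mathbf 1(H_i<\Sigma)\mathcal H_i\otimes\mathcal F_s$, and this space contains $\mathbf 1(H<\Sigma)\mathcal H$. □

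## A Number–Energy Estimates

*Proof of Lemma 1.* i) The operator $H_0E_\lambda$ is bounded because $D(H_0)=D(H)$. Let $c_n=\|\mathbf 1(N=n)E_\lambda\|$, and multiply the identity

$$H_0E_\lambda=E_\lambda(HE_\lambda)-\phi(G)E_\lambda$$

on the left by $\mathbf 1(N=n)$. On the $n$-boson sector $H_0\ge mn+\inf\sigma(K)$, and $\phi(G)$ connects only neighbouring sectors. Hence

$$\big(mn+\inf\sigma(K)-\|HE_\lambda\|\big)\,c_n\le C\sqrt{n+1}\,(c_{n-1}+c_{n+1}).$$

For large $n$ this gives $c_n\le C'n^{-1/2}(c_{n-1}+c_{n+1})$. Starting from $c_n\le1$ and iterating, we find $c_n=O(n^{-j})$ for every $j$. So $(N+1)^jE_\lambda$ is bounded for every $j$.

By (H2) we can choose $\alpha>0$ such that $e^{2\alpha|x|}E_\lambda$ is bounded. For $\psi\in\mathcal H_\lambda$ the Schwarz inequality and (H3) give

$$\|e^{\alpha|x|}(N+1)^j\psi\|^2\le\|e^{2\alpha|x|}\psi\|\,\|(N+1)^{2j}\psi\|,\qquad\|\langle y\rangle^2\mathbf g\psi\|\le C\|e^{\alpha|x|}\psi\| .$$

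This proves i).

ii) Let $C_R=\mathbf 1(|x|\le R)\mathbf 1(K\le R)$. By i),

$$\|(1-C_R)E_\lambda\|\le\|\mathbf 1(|x|>R)E_\lambda\|+\|\mathbf 1(K>R)E_\lambda\|\le\varepsilon/2$$

for large $R$. Since $C_R$ is compact, there is a finite-rank projection $P$ with $\|(1-P)C_R\|\le\varepsilon/2$. Then $\|(1-P)E_\lambda\|\le\varepsilon$. □
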